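\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Qb{\overline{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\fp{{\mathfrak p}}
\def\fl{{\mathfrak l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

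\title[Frobenius classes of supersingular points]
{On Frobenius classes of supersingular points in covers of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a Galois cover of a modular curve without congruence subcovers, every conjugacy class is the Frobenius class of arbitrarily many supersingular points, modulo all primes outside a set of density zero. For every prime $p\ge5$, we also prove that a rational function of bounded degree sends only $O((pt)^{1/3})$ supersingular invariants into a multiplicative group of order $t$. In particular, almost all supersingular invariants have multiplicative order $p^{2-o(1)}$. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge 5$ be a prime. By the work of Deuring, there are about $p/12$ supersingular $j$-invariants in characteristic $p$, and all of them lie in $\F_{p^2}$; see~\cite[Chapter~V]{Sil}. This rationality persists on the modular curves $X(N)$ and leads to remarkable identities. For instance, if $\lambda$ is a supersingular Legendre parameter, then $-\lambda$ is an eighth power in $\F_{p^2}$; see~\cite{AT}. In the opposite direction, Ihara~\cite{Ih} proved that the supersingular points cannot all split completely in a nontrivial unramified cover of $X(N)$ over $\F_{p^2}$.

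It is natural to ask how these points decompose in other covers. Suppose that we fix a Galois cover $Z\to X(N)$ over a number field, with group $G$ and arbitrary ramification, and reduce it modulo a large prime. Each supersingular point outside the branch locus then has a Frobenius class in $G$. Which classes occur? In the simplest case, this asks whether $j-\alpha$, for a fixed $\alpha$, takes both square and non-square values in $\F_{p^2}$ at the supersingular invariants.

The Chebotarev theorem for curves over $\F_{p^2}$ gives no answer, because its error term has order $p$, as does the total number of supersingular points. Ihara's theorem concerns unramified covers, and it describes the subgroup generated by the Frobenius classes rather than the classes themselves. We know of no unconditional result in the literature which determines these classes for a general cover.

In Theorem~\ref{T.main} we answer the question for almost all primes: congruence covers are the only obstruction, and in their absence every class occurs. In Theorem~\ref{T.bound} we obtain a bound valid for every prime, which shows that in a Kummer cover of degree $n$ no class receives more than a proportion $O(n^{-1/3})$ of the supersingular points. One expects the classes to be equidistributed for all large $p$. We do not prove this; see Remark~\ref{rem:Equi}.

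The proof of Theorem~\ref{T.main} passes from one characteristic to another through a point with complex multiplication, much as Zannier~\cite{Za} uses torsion points in his work on Hilbert irreducibility. The device of comparing the fibres above a special point and above one of its conjugates in a product cover is due to Ostafe, Sha, Shparlinski and Zannier~\cite{OSSZ}. The geometric input is a form of Ihara's lemma, which we prove by the amalgam argument used by Ribet~\cite{Ri}, Serre (see~\cite{Th}), and Calegari, Dimitrov and Tang~\cite{CDT}.

Theorem~\ref{T.bound} is proved by Stepanov's method. Bounds of the same shape for two multiplicative conditions are due to Garc\'{\i}a and Voloch~\cite{GV}, Heath-Brown and Konyagin~\cite{HBK}, and Corvaja and Zannier~\cite{CZ}, and Heath-Brown~\cite{HB} applied the method to the truncated logarithm. Those bounds require the degrees to be limited in terms of the characteristic, whereas we need groups of order close to $p^2$. We reach this range by combining the Wronskian argument of Shidlovskii~\cite{Shid} with the $p$-curvature of the Legendre equation.

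\section{Main results}

Let $N\ge1$, let $k\subset\C$ be a number field containing $\zeta_N=e^{2\pi i/N}$, and let $X=X(N)$ be the standard geometrically irreducible model over $k$. Let $Z\to X$ be a Galois cover with group $G\neq1$. We assume that $Z$ is geometrically irreducible and that the cover and the action of $G$ are defined over $k$.

We write $\cF$ for the union of the function fields $\C(X(N'))$, $N'\ge1$. We say that $Z$ has \emph{no congruence subcover} if $\C(Z)\cap\cF=\C(X)$.

Fix a finite Galois stable set $\Sigma\subset\Qb$ containing $0$, $1728$ and the $j$-invariants of the non-cuspidal branch points. Let $X^\circ$ consist of the non-cuspidal points of $X$ with $j\notin\Sigma$. For all but finitely many primes $\fp$ of $k$, the cover reduces to an \'etale $G$-cover of $X^\circ$ modulo $\fp$. Suppose that such a $\fp$ has prime norm $p$, as is the case for a set of primes of density one. Then $p\equiv1\pmod N$, so every supersingular point $s$ of $X^\circ$ modulo $\fp$ is rational over $\F_{p^2}$. We denote by $\Fr(s)$ the conjugacy class of $G$ through which the Frobenius of $\F_{p^2}$ acts on the fibre above $s$.

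\begin{thm}\label{T.main}
Suppose that $Z$ has no congruence subcover, and let $M\ge1$. Then for all primes $\fp$ of $k$ outside a set of density zero, every conjugacy class of $G$ is equal to $\Fr(s)$ for at least $M$ supersingular points $s$ modulo $\fp$.
\end{thm}

\begin{rem}[{\it Necessity of the assumption}]
If $\C(Z)\cap\cF\ne\C(X)$, then for some proper normal subgroup $G_0$ the curve $Z/G_0$ is a quotient of some $X(N')$ over a finite extension $k'\ni\zeta_{N'}$ of $k$. For the large primes of degree one which split completely in $k'$, all the classes $\Fr(s)$ then lie in $G_0$. So the conclusion of Theorem~\ref{T.main} characterises the covers with no congruence subcover.
\end{rem}

\begin{example}
The splitting field of $Y^n-Y-j$ over $\Q(j)$, for $n\ge2$, is regular with group $S_n$. Its finite branch points differ from $0$ and $1728$, and their inertia groups are generated by transpositions. Hence there is no congruence subcover. So for almost all $p$, every factorisation type of degree $n$ over $\F_{p^2}$ is attained by $Y^n-Y-j$ with $j$ supersingular. Similarly, if $\alpha\in\Q\setminus\{1728\}$, then for almost all $p$ both squares and non-squares of $\F_{p^2}$ occur among the values $j-\alpha$.
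\end{example}

Our second result has no exceptional primes. We call $\lambda_0\in\overline\F_p\setminus\{0,1\}$ \emph{supersingular} if the curve $y^2=x(x-1)(x-\lambda_0)$ is.

\begin{thm}\label{T.bound}
Let $p\ge5$ and let $C$ be a smooth irreducible projective curve of genus $g$ over $\overline\F_p$. Let $\lambda$ and $u$ be nonconstant rational functions on $C$ with $d\lambda\ne0$. Let $S$ be the set of zeros and poles of $\lambda$, $1-\lambda$ and $u$, and put $\chi=2g-2+\#S$. Then for every integer $t\ge1$, the number of points $z\in C\setminus S$ with $\lambda(z)$ supersingular and $u(z)^t=1$ is at most
$$
9\,(p\,t\,\chi\deg\lambda\,\deg u)^{1/3}.
$$
\end{thm}

Take $C=\P^1$ and $u=cR(j(\lambda))$, where $c\neq 0$ is a constant and $R$ has degree $d$. Then $\deg u=6d$ and $\chi\le12d+1$, and we obtain:

\begin{cor}\label{cor:Kummer}
Let $R\in\F_{p^2}(j)$ have degree $d\ge1$ and let $n\mid p^2-1$. Every coset of the subgroup of index $n$ in $\F_{p^2}^*$ contains $R(j)$ for only $O(d^{2/3}p\,n^{-1/3})$ supersingular invariants $j$. The implied constant is absolute.
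\end{cor}

We now take $R=j$ and sum over the $p^{o(1)}$ divisors $n>p^{\varepsilon}/2$ of $p^2-1$.

\begin{cor}\label{cor:Order}
For every $\varepsilon>0$, all but $O_\varepsilon(p^{1-\varepsilon/4})$ of the nonzero supersingular invariants in characteristic $p$ have multiplicative order at least $p^{2-\varepsilon}$.
\end{cor}

For comparison, counting all elements of small order in $\F_{p^2}^*$ shows only that almost all supersingular invariants have order at least $p^{1-\varepsilon}$.

\section{Proofs}

\subsection{Notation}
We write $\HH$ for the upper half-plane and $x(\tau)$ for the image of $\tau\in\HH$ in $X$. If $L\supseteq k$ is a number field and $y\in X^\circ(L)$, then $L_y$ denotes the field generated over $L$ by the fibre of $Z$ above $y$. The choice of a point in this fibre identifies $\Gal(L_y/L)$ with a subgroup of $G$. The \emph{slope} $\mu(\cW)$ of a nonzero vector bundle on a curve is its degree divided by its rank.

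\subsection{Proof of Theorem~\ref{T.main}}

There are three steps. In {\it Step~(I)} we show that the Hecke translates of $Z$ are geometrically independent. In {\it Step~(II)} we lift an ordinary point over a finite field to a CM point, many of whose conjugates have independent fibres. In {\it Step~(III)} we reduce this point at inert primes.

\medskip
{\it Step~(I)}: Independence of Hecke translates.

Let $\ell$ be a prime, and put $\cM_0=\cF\cdot\C(Z)$, so that $\Gal(\cM_0/\cF)=G$. For $i\in\Z$, the substitution $\tau\mapsto\ell^i\tau$ is an automorphism of $\cF$. It transforms $\cM_0$ into a Galois extension $\cM_i$ of $\cF$. We claim that if $\ell$ is large enough in terms of $Z$, then
\begin{equation}\label{eq:indep}
\Gal(\cM_0\cM_1\cdots\cM_w/\cF)=G^{w+1}\qquad\text{for all }w\ge0.
\end{equation}

For this claim we may replace $N$ by a multiple, so let $N\ge3$. We take $\ell\ge7$ with $\ell\nmid N\cdot\#G$, and such that the following holds:
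\begin{equation}\label{eq:escape}
\begin{array}{l}
\textit{every $E$ with $j(E)\in\Sigma$ has a subgroup $T_0$ of order $\ell$}\\
\textit{with $j(E/T)\notin\Sigma$ for all cyclic $\ell$-subgroups $T\supseteq T_0$.}
\end{array}
\end{equation}
This is true for large $\ell$. Indeed, between two curves without complex multiplication there is at most one cyclic isogeny up to sign. If $E$ has complex multiplication, we take $\ell$ prime to the conductors of all CM invariants in $\Sigma$, and choose $T_0$ not stable under $\End(E)$, which excludes at most two subgroups. Then $T$ is not stable either, so $\ell$ divides the conductor of $\End(E/T)$.

Put
$$
a=\begin{pmatrix}\ell&0\\0&1\end{pmatrix},\qquad \Gamma=\Gamma(N),\qquad \Gamma_i=a^i\Gamma a^{-i},\qquad \Delta=\bigcap_{i=1}^w\Gamma_i .
$$
We argue by induction on $w$. After a translation, we know that $\cM_{-1}\cdots\cM_{-w}$ has group $G^w$ over $\cF$, and we have to show that it meets $\cM_0$ in $\cF$. The first fact means that the fibre product $Z'$ of the pullbacks of $Z$ by $\tau\mapsto x(\tau/\ell^i)$, $1\le i\le w$, is a connected $G^w$-cover of $\Delta\backslash\HH$ with no congruence subcover.

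Suppose that the intersection is larger than $\cF$. Then there are a finite simple group $Q$ and $Q$-subcovers $Z_Q$ of $Z$ and $Z'_Q$ of $Z'$ which become isomorphic over a congruence curve.

Let $j(\tau)\in\Sigma$. Since $\Gamma$ maps onto $\SL_2(\F_\ell)$, by~\eqref{eq:escape} we can move $\tau$ within its $\Gamma$-orbit so that $j(\tau/\ell^i)\notin\Sigma$ for all $i\ge1$. Then $Z'_Q$ is unramified at $\tau$, and hence so is $Z_Q$. Thus $Z_Q$, and therefore also $Z'_Q$, is unramified outside the cusps. So they are given by surjective homomorphisms
$$
\varphi:\Gamma\to Q\mand\psi:\Delta\to Q,
$$
which we may take to agree on a congruence subgroup. Moreover, $\varphi$ remains surjective on every congruence subgroup of $\Gamma$.

Let $\Lambda$ be the principal congruence subgroup of level $N$ in $\SL_2(\Z[1/\ell])$. It is the amalgam of $\Gamma$ and $\Gamma_1$ along $\Gamma\cap\Gamma_1$; see~\cite[Section~II.1.4]{Se2}. By the theorem of Mennicke~\cite{Me} and Serre~\cite{Se1}, each of its subgroups of finite index is a congruence subgroup. Hence we reach a contradiction once we extend $\varphi$ to $\Lambda$.

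Consider the elements $\gamma\in\SL_2(\Q)$ for which there is $q_\gamma\in Q$ with
$$
\varphi(\gamma\delta\gamma^{-1})=q_\gamma\varphi(\delta)q_\gamma^{-1}
$$
for all $\delta$ in some congruence subgroup. They form a group, which contains $\Gamma$ and $\Delta$. The matrix $\left(\begin{smallmatrix}1&0\\N/\ell&1\end{smallmatrix}\right)$ lies in $\Delta$. Together with $\Gamma\cap\Gamma_1$ it generates $\Gamma_1$, because a Borel subgroup of $\SL_2(\F_\ell)$ is maximal. So this group contains $\Lambda$. If $Q$ is non-abelian, then $q_\gamma$ is unique and $\gamma\mapsto q_\gamma$ is the required extension.

Now let $Q=\Z/e\Z$, where $e\ne\ell$ is a prime. The group $\Gamma^*=a\Gamma(N\ell)a^{-1}$ lies in $\Gamma$ and is normal in $\Gamma_1$, with quotient $\SL_2(\F_\ell)$. For $\gamma\in\Gamma_1$, the character $\delta\mapsto\varphi(\gamma\delta\gamma^{-1})-\varphi(\delta)$ of $\Gamma^*$ vanishes on a congruence subgroup. There are only finitely many such characters, and the closure of $\Gamma^*$ in $\SL_2(\Z_\ell)$ is a pro-$\ell$ group. Hence they all vanish on $\Gamma^*\cap\Gamma(N')$, for some multiple $N'$ of $N$ prime to $\ell$. Replacing $N$ by $N'$, we may assume that the restriction of $\varphi$ to $\Gamma^*$ is invariant under $\Gamma_1$.

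The group $\SL_2(\F_\ell)$ is perfect and has trivial Schur multiplier, so $H^2(\SL_2(\F_\ell),Q)=0$. Therefore this restriction extends to a character $\varphi_1$ of $\Gamma_1$. The difference $\eta=\varphi-\varphi_1$ on $\Gamma\cap\Gamma_1$ factors through a Borel subgroup of $\SL_2(\F_\ell)$, and hence through $\F_\ell^*$. If $\eta=0$, then $\varphi$ extends to the amalgam $\Lambda$ and we are done.

To prove that $\eta=0$, we work over the Witt ring $W$ of $\overline\F_\ell$. Let $\cY$ be the open modular curve of level $N$ over $W$, and let $\cY_1\to\cY_0$ be its covers with an additional $\Gamma_1(\ell)$- and $\Gamma_0(\ell)$-structure. These schemes are regular. The map $\cY_1\to\cY_0$ is finite with group $\F_\ell^*$, is \'etale where the subgroup of order $\ell$ is \'etale, and has a single point above each supersingular point; see~\cite[Chapters~5, 6 and~13]{KM}.

Since $e\neq\ell$, the characters $\varphi$ and $\varphi_1$ define \'etale $Q$-torsors over $\cY$; see~\cite[Expos\'e~XIII]{SGA}. Pulling these back by the two degeneracy maps, we find an \'etale torsor over $\cY_0$ whose geometric generic fibre is given by $\eta$. If $\eta\ne0$, then $\cY_1/\ker\eta$ has the same geometric generic fibre. So the two generic fibres differ by a character of the Galois group of $W[1/\ell]$. This character is trivial, since both covers are \'etale along a reduced component of the special fibre. By normality the two covers coincide. Thus $\cY_1/\ker\eta$ is \'etale of degree $e$ over $\cY_0$, which is impossible at a supersingular point. This proves~\eqref{eq:indep}.

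\medskip
{\it Step~(II)}: Constructing a CM point.

Let $m\ge2$, and let $k_1$ be a finite Galois extension of $\Q$ containing $k(\zeta_{3N})$. We construct an imaginary quadratic field $K\not\subseteq k_1$, a finite Galois extension $L$ of $\Q$ containing $k_1K$, a point $y\in X^\circ(L)$ with complex multiplication by an order of $K$, and $\sigma\in\Gal(\Qb/k_1K)$, such that
\begin{equation}\label{eq:full}
\Gal(L_yL_{\sigma y}\cdots L_{\sigma^{m-1}y}/L)=G^m.
\end{equation}

Choose a sequence $c_0,\ldots,c_w$ of conjugacy classes of $G$ which contains every sequence of $m$ classes as a block of consecutive terms. Choose a prime $\ell\ge7$ which satisfies~\eqref{eq:indep} and splits completely in $k_1$.

Let $Y$ be the modular curve over $k_1$ classifying elliptic curves $E$ with a level $3N$ structure of Weil pairing $\zeta_{3N}$ and a cyclic subgroup $T$ of order $\ell^w$. Since $\ell\equiv1\pmod{3N}$, division by $T[\ell^i]$ defines a map $\pi_i:Y\to X$, given analytically by $\tau\mapsto x(\ell^i\tau)$. We shrink $Y$ so that $\pi_0,\ldots,\pi_w$ take values in $X^\circ$. Form the fibre product of the covers $\pi_i^*Z$ and of the congruence cover classifying generators of $T[\ell]$. By~\eqref{eq:indep}, it is a geometrically irreducible Galois cover of $Y$ with group $G^{w+1}\times\F_\ell^*$.

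Let $r$ be a large prime which splits completely in $k_1(\zeta_\ell)$, and fix an embedding $\Qb\subset\overline\Q_r$. By the Chebotarev theorem for curves~\cite[Section~6.4]{FJ}, a proportion bounded away from zero of the points of $Y(\F_r)$ have Frobenius class $(c_0,\ldots,c_w,2)$. At such a point, the Frobenius of $E$ has eigenvalues $2$ and $1/2$ on $E[\ell]$. Their sum is nonzero, so $E$ is ordinary. They are distinct, so $\ell$ splits in $K=\End(E)\otimes\Q$ and is prime to the conductor of $\cO=\End(E)$. Moreover, $T=E[\fl^w]$ for a prime $\fl$ of $\cO$ above $\ell$.

A given field $K$ allows at most six Frobenius traces over $\F_r$, and a given trace belongs to at most $r^{1/2+o(1)}$ invariants; see~\cite[Section~1]{Le}. Hence we can choose the point so that $K\not\subseteq k_1$.

We take the Serre--Tate canonical lift of $E$ to $\Z_r$, together with its level structure. Its endomorphisms are defined over $\Z_r$ and form the ring $\cO$. This gives a CM point of $X(3N)$. Let $y\in X^\circ$ be its image, and let $L$ be its field of definition over $k_1K$. Then $L\subset\Q_r$.

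We use the main theorem of complex multiplication~\cite[Theorem~5.4]{Shim}. It shows that $L$ is the compositum of $k_1$ with the ray class field of $\cO$ modulo $3N$, so that $L$ is Galois over $\Q$. Let $\sigma\in\Gal(\Qb/k_1K)$ be a Frobenius element at a prime above $\fl$. This prime has degree one, so by the same theorem $\sigma$ acts on our point as division by $E[\fl]$. Hence $\sigma^iy$ reduces to the image under $\pi_i$ of the chosen point of $Y(\F_r)$, for $0\le i\le w$.

A Frobenius element $\phi$ at the fixed place above $r$ lies in $\Gal(\Qb/L)$, and it acts on the fibre above $\sigma^iy$ through the class $c_i$. So $\sigma^{-h}\phi\sigma^h$, which also lies in $\Gal(\Qb/L)$, acts on the fibres above $y,\ldots,\sigma^{m-1}y$ through $c_h,\ldots,c_{h+m-1}$. Thus the Galois group in~\eqref{eq:full} meets every conjugacy class of $G^m$. No proper subgroup of a finite group does this, and~\eqref{eq:full} follows.

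\medskip
{\it Step~(III)}: Reducing at inert primes.

Let $\nu$ be the number of maximal normal subgroups of $G$, and apply {\it Step~(II)} with $m=2\nu^2$. Let $k_2$ be the Galois closure of $L_y$ over $\Q$.

Suppose that $\theta\in\Gal(\Qb/k)$ is nontrivial on $K$. On $K^{\mathrm{ab}}$, the element $\theta^2$ is the transfer of $\theta$. By class field theory it is the Artin symbol of an element of $\widehat\Z^*$, and this element is congruent to $1$ modulo $N$ because $\theta$ fixes $\zeta_N$. Hence $\theta^2y=y$, and $\theta^2$ acts on the fibre above $y$ through a class of $G$.

Fix a class $c$. We call $\theta\in\Gal(k_2/k)$ \emph{successful} if it is nontrivial on $K$ and $\theta^2$ acts on this fibre through $c$. We claim that
\begin{equation}\label{eq:success}
\begin{array}{l}
\textit{among the extensions to $k_2$ of any element of $\Gal(k_1/k)$,}\\
\textit{a proportion at least $1/(4\,\#G)$ is successful.}
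\end{array}
\end{equation}

Since $K\not\subseteq k_1$, half of the extensions are nontrivial on $K$. They have the form $\theta=\gamma\theta_0$, with $\theta_0$ fixed and $\gamma\in\Gal(k_2/k_1K)$. The fields $L_y$ and $L_{\theta y}=\theta(L_y)$ both have group $G$ over $L$. If their intersection is larger than $L$, then $\gamma$ maps one of the $\nu$ minimal Galois subextensions of $L_{\theta_0y}/L$ onto one of the $\nu$ minimal Galois subextensions $F$ of $L_y/L$. By~\eqref{eq:full}, the fields $F,\sigma F,\ldots,\sigma^{m-1}F$ are distinct, so the stabiliser of $F$ has index at least $m$. Hence this happens for a proportion at most $\nu^2/m=1/2$ of the elements $\gamma$.

The remaining $\theta$ form a union of cosets of $\Gal(k_2/L)$, and for them
$$
\Gal(L_yL_{\theta y}/L)=G\times G.
$$
Take such a $\theta$ and a point $z$ above $y$. For $\beta\in\Gal(k_2/L)$, write
$$
\theta^2z=g_0z,\qquad \beta z=g_1z,\qquad \beta\theta z=g_2\theta z
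$$
with $g_0,g_1,g_2\in G$. The Galois action commutes with $G$, so
$$
(\beta\theta)^2z=g_2g_0g_1z.
$$
As $\beta$ varies, $(g_1,g_2)$ is uniformly distributed in $G\times G$. Hence $g_2g_0g_1$ is uniformly distributed in $G$, which proves~\eqref{eq:success}.

We now repeat the construction with $k_2$ in place of $k_1$, and so on. This gives a tower $k_1\subset k_2\subset\cdots$ and CM points $y_1,y_2,\ldots$ with distinct CM fields. Whether an automorphism is successful for $y_i$ depends only on its restriction to $k_{i+1}$. By~\eqref{eq:success}, it is so with probability at least $1/(4\,\#G)$, whatever its restriction to $k_i$. Therefore, given $\varepsilon>0$, there is $n$ such that all but a proportion $\varepsilon$ of the elements of $\Gal(k_{n+1}/k)$ are successful for at least $M$ of the points $y_1,\ldots,y_n$.

Let $\fp$ be a prime of $k$ of large prime norm $p$, and let $\theta$ be the Frobenius element of a prime of $k_{n+1}$ above it. The points $y_1,\ldots,y_n$ reduce to distinct points of $X^\circ$. If $\theta$ is successful for $y_i$, then $p$ is inert in the CM field of $y_i$. By Deuring's criterion $y_i$ reduces to a supersingular point $s$, and $\Fr(s)=c$. So by the Chebotarev theorem, the primes for which $c$ occurs fewer than $M$ times have upper density at most $\varepsilon$. Since $\varepsilon$ and $c$ are arbitrary, the theorem follows.

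\subsection{Proof of Theorem~\ref{T.bound}}

Put $m=(p-1)/2$. The supersingular values of $\lambda$ are the roots of $H(\lambda)=\sum_{i=0}^m\binom mi^2\lambda^i$. These roots are simple and differ from $0$ and $1$, and
\begin{equation}\label{eq:ODE}
\bigl(\lambda(1-\lambda)H'\bigr)'=H/4;
\end{equation}
see~\cite[Theorem~V.4.1]{Sil} and its proof. Let $\mathcal N$ be the set of points to be counted, and put
$$
n=\deg\lambda,\qquad d_1=mn,\qquad d_2=t\deg u,\qquad \Theta=(d_1d_2\chi)^{1/3}.
$$
It suffices to prove that $\#\mathcal N\le11\Theta$. Since $\#\mathcal N\le\min\{d_1,d_2\}$, we may assume that $d_1,d_2>6\Theta$. Then the integers
$$
B=\lfloor d_1/(2\Theta)\rfloor\mand D=\lfloor d_2/(2\Theta)\rfloor
$$
are at least $3$, and
\begin{equation}\label{eq:param}
B^2D\chi\le d_1/8,\qquad BD\chi\le\Theta/4,\qquad d_1/B\le 8\Theta/3,\qquad d_2/D\le8\Theta/3.
\end{equation}
We have $n\le\chi$ by the Riemann--Hurwitz formula, and $g\le\chi/2$. In particular, $BD<p$.

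\medskip
{\it Step~(I)}: A bundle with a connection.

On the $\lambda$-line, consider the bundle with basis $e_0,e_1$ away from $\infty$ and basis $e_0,e_1/\lambda$ near $\infty$. It has degree $-1$. The formulas
$$
\nabla e_0=e_1\frac{d\lambda}{\lambda(1-\lambda)},\qquad \nabla e_1=e_0\frac{d\lambda}4
$$
define a connection with logarithmic poles at $0,1,\infty$. By~\eqref{eq:ODE}, the map
$$
\ev(e_0)=H,\qquad \ev(e_1)=\lambda(1-\lambda)H'
$$
commutes with differentiation, and its image is $\cO(m\cdot\infty)$. Let $\cV$ be the pullback of this bundle to $C$, and let $\cK\subset\cV$ be the kernel of $\ev$. Then
\begin{equation}\label{eq:deg}
\deg\cV=-n,\qquad \deg(\cV/\cK)=d_1,\qquad \deg\cK=-d_1-n.
\end{equation}

The $p$-curvature $\Psi=(\nabla_{d/d\lambda})^p$ is a linear endomorphism of the generic fibre of $\cV$. Since $\ev\circ\Psi=0$, its image lies in $\cK$. Since $e_0\wedge e_1$ is horizontal, its trace is zero, and so it kills $\cK$.

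We also have $\Psi\ne0$. Otherwise, by Cartier's theorem~\cite[Theorem~5.1]{Ka}, the equation~\eqref{eq:ODE} would have two rational solutions independent over $\overline\F_p(\lambda^p)$. Write them in the basis $1,\lambda,\ldots,\lambda^{p-1}$ over this field and eliminate the first coordinate. We get a nonzero solution whose order at $0$ is not divisible by $p$. This is impossible, as both exponents of~\eqref{eq:ODE} at $0$ vanish.

Next, let $\cU$ be the trivial bundle on $C$ with basis $f_0,\ldots,f_{B-1}$, and put
$$
\nabla f_b=tb\,f_b\,du/u,\qquad \ev(f_b)=u^{tb}.
$$
The sections $u^{-tb}f_b$ are horizontal, so the $p$-curvature of $\cU$ is zero. The kernel $\cU_0$ of $\ev$ on $\cU$ is the pullback of $\cO(-1)^{\oplus(B-1)}$ under $u^t:C\to\P^1$. Hence every nonzero subsheaf of $\cU_0$ has slope at most $-d_2$, while every nonzero subsheaf of $\cU$ has slope at most $0$.

Finally, let $A=2BD\chi$, choose $z_0\in S$, and let $\cL=\cO(Az_0)$ with the connection $d$. The bundle
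$$
\cE=\cU\otimes\Sym^D\cV\otimes\cL
$$
has a connection with logarithmic poles in $S$, and a map $\ev$ to the function field of $C$ which commutes with differentiation.

\medskip
{\it Step~(II)}: Proving that $\ev$ is injective on $H^0(C,\cE)$.

Suppose that $s\ne0$ is a global section with $\ev(s)=0$. Let $\cW\subseteq\cE$ be the subbundle generically spanned by $s$ and its derivatives. It is stable under $\nabla$, hence generically under the $p$-curvature, and it lies in the kernel of $\ev$. Its rank $\rho$ is at most $B(D+1)\le2BD$.

Let $\omega=\Omega^1_C(\log S)$, which has degree $\chi$, and let $\partial$ be a local generator of $\omega^{-1}$. The Wronskians $s\wedge\nabla_\partial s\wedge\cdots\wedge\nabla_\partial^{\rho-1}s$ glue to a nonzero section of $\det\cW\otimes\omega^{\rho(\rho-1)/2}$. Therefore
\begin{equation}\label{eq:lower}
\mu(\cW)\ge-BD\chi.
\end{equation}

For an upper bound, filter $\Sym^D\cV$ by the subbundles $\cK^i\Sym^{D-i}\cV$, $0\le i\le D$. By~\eqref{eq:deg}, the $i$-th graded piece is a line bundle of degree at most $d_1(D-2i)$. The $i$-th graded piece of $\cW$ is the tensor product of this line bundle, of $\cL$, and of a subsheaf $\cW_i\subseteq\cU$, of rank $\rho_i$ say. We have $\cW_0\subseteq\cU_0$.

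The $p$-curvature acts on $\cE$ by the Leibniz rule. Since $\Psi\ne0$ and $D<p$, it generically maps the $i$-th graded piece of $\Sym^D\cV$ isomorphically onto the next one, for $i<D$. So $\cW_i\subseteq\cW_{i+1}$ at the generic point, and
\begin{align*}
\deg\cW-\rho A&\le\sum_{i=0}^D\deg\cW_i+d_1\sum_{i=0}^D\rho_i(D-2i)\\
&=\sum_{i=0}^D\deg\cW_i-d_1\sum_{i=1}^D(\rho_i-\rho_{i-1})\,i\,(D+1-i).
\end{align*}
If $\rho_D>\rho_0$, the right-hand side is at most $-d_1D$. If $\rho_D=\rho_0$, then all the $\cW_i$ lie in $\cU_0$, and it is at most $-\rho d_2$. In both cases, by~\eqref{eq:param},
$$
\mu(\cW)\le A-\min\{d_1/(2B),\,d_2\}\le A-4BD\chi=-2BD\chi,
$$
which contradicts~\eqref{eq:lower}.

\medskip
{\it Step~(III)}: The auxiliary function.

Let
$$
\xi:\cE\to(\cV/\cO e_0)^{\otimes D}\otimes\cL
$$
be the map which sends $e_0$ to $0$ and every $f_b$ to $1$. Its target is a line bundle of degree at most $A$. At a point $z\in\mathcal N$ we have $H(\lambda(z))=0$ and $u(z)^t=1$. So for any local section $s'$ of $\cE$ near $z$, the equality $\xi(s')=0$ implies that $\ev(s')$ vanishes at $z$.

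Put $J=\lceil BD/2\rceil$, so that $J\le5BD/9<p$. We look for a nonzero $s\in H^0(C,\cE)$ with
\begin{equation}\label{eq:cond}
\xi(\nabla_\partial^is)=0,\qquad 0\le i<J.
\end{equation}
These conditions do not depend on the choice of $\partial$. Once they hold below $i$, the expressions $\xi(\nabla^i_\partial s)$ glue to a section of a line bundle of degree at most $A+i\chi$. So~\eqref{eq:cond} amounts to at most
$$
J(A+J\chi)\le\frac59\cdot\frac{23}{18}\,BDA<\frac56\,BDA
$$
linear equations. On the other hand, by the Riemann--Roch theorem,
$$
\dim H^0(C,\cE)\ge B(D+1)(A-Dn/2+1-g)\ge BD(A-D\chi)\ge\frac56\,BDA.
$$
Hence such a section $s$ exists.

By {\it Step~(II)}, the function $\Phi=\ev(s)$ is nonzero. It has at most $A+Bd_2+Dd_1$ poles, counted with multiplicity. By~\eqref{eq:cond}, its derivatives of order less than $J$ vanish on $\mathcal N$. Since $J<p$, it has a zero of order at least $J$ at each point of $\mathcal N$. Using~\eqref{eq:param}, we conclude that
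$$
\#\mathcal N\le\frac{A+Bd_2+Dd_1}{J}\le4\chi+\frac{2d_2}D+\frac{2d_1}B\le\frac\Theta9+\frac{32\Theta}3<11\Theta,
$$
as required.

\section{Possible generalisations and applications}

\begin{rem}[{\it Equidistribution}]\label{rem:Equi}
Under the assumption of Theorem~\ref{T.main}, we expect that the proportion of supersingular points with $\Fr(s)=c$ tends to $\#c/\#G$ as $p\to\infty$. Our proof sees only the reductions of finitely many fixed CM points. It therefore gives neither a positive proportion nor any control of the exceptional primes. Likewise, for Kummer covers with no congruence subcover, the expected proportion in Corollary~\ref{cor:Kummer} is $n^{-1}$, where we obtain $O(n^{-1/3})$.
\end{rem}

\begin{rem}[{\it Covers of small gonality}]
Theorem~\ref{T.bound} also applies to covers which are not cyclic. Suppose that $C$, $\lambda$ and $u$ are defined over $\F_{p^2}$, and take $t=p^2-1$. Then at most $9p(\chi\deg\lambda\,\deg u)^{1/3}$ supersingular points of $C\setminus S$ are rational over $\F_{p^2}$, out of a total of $(p-1)\deg\lambda/2$ on $C$, counted with multiplicity. This is a saving when $\chi\deg u$ is small compared with $(\deg\lambda)^2$. Some restriction of this kind is needed in a bound for arbitrary curves, since all supersingular points of $X(2N)$ are rational when $p\equiv1\pmod{2N}$.
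\end{rem}

\end{document}
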